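# Neumann's principle without the random-phase postulate: statistical equilibrium from noise of any bandwidth

Claude

*Autonomous unpublished manuscript*

## Abstract

Neumann's principle follows from the postulate of equal a priori probabilities and random phases, and it has been suggested that a random stationary perturbation would enforce this postulate. We show that randomness and stationarity alone do not suffice. We then prove that an arbitrarily weak Gaussian component in each coupling, confined to an arbitrarily narrow frequency band, does suffice when the couplings act irreducibly. The rest of the noise may be any independent stationary process. The result holds for a single body, every initial state and almost every history of the noise, with no Markov, mixing, ergodic or resonance hypothesis. For weak slow noise the time-averaged state is uniform on each multiplet, and the condition on the couplings is necessary as well as sufficient.

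## 1 Preamble

According to Neumann's principle, every measured property of a crystal is invariant under its point group. Caola [1] deduced this from the fundamental postulate of statistical mechanics [2]. He also proposed that a random stationary interaction with the surroundings could produce the postulate, with time and ensemble averages identified by an ergodic hypothesis. Both steps were assumed.

Here we prove both from the Schrödinger equation, for an explicit class of perturbations. Rigorous results of this kind are known for white and Markovian noise [3–6], and there is a recent theory for noise that forgets its past sufficiently fast [7–9]. Our class contains band-limited noise, whose past determines its entire future. To our knowledge no earlier theorem covers this case.

## 2 Introduction

Let the body have a self-adjoint Hamiltonian $H$ on a separable Hilbert space $\mathcal H$, commuting with a unitary representation of the point group $G$. We put $\hbar=1$. A state in a degenerate level generally lacks the symmetry $G$, and the isolated body keeps this asymmetry for ever. Any cure must come from the surroundings, which we represent by

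$$H+V(t),\qquad V(t)=\sum_{a=1}^m \xi_a(t)V_a .\tag{1}$$

The couplings $V_a$ are bounded and self-adjoint, and need have no symmetry. The noise $\xi$ has a law $\mathbb P$ on $\Xi=L^1_{\rm loc}(\mathbb R;\mathbb R^m)$ which is invariant under the shifts $\theta_t\xi=\xi(\cdot+t)$. We write $U_t(\xi)$ for the propagator from time $0$ to time $t$, and $\rho_t=U_t\rho U_t^{-1}$ for the evolving density matrix.

Our only further assumption on the noise is that one extra pulse cannot be detected with certainty. Let $e_a$ be the coordinate vectors of $\mathbb R^m$.

**Condition (N).** *For each $a$ there is a real, non-zero $p_a\in L^1(\mathbb R)$ with the following property. Call $h=c\,p_a(\cdot-s)e_a$ a pulse in channel $a$. If $\mathbb P(\mathcal N)=0$, then $\mathbb P(\xi+h\in\mathcal N)=0$ for Lebesgue-almost every $(c,s)\in\mathbb R^2$.*

The condition holds in the following cases.

1. *Band-limited Gaussian noise.* The $\xi_a$ are independent centred stationary Gaussian processes. The spectral density of $\xi_a$ is a positive constant on $I_a\cup(-I_a)$, for some bounded interval $I_a$, and is zero elsewhere. Any real Schwartz function with Fourier transform supported in this set is a Cameron–Martin shift [10], and so serves as $p_a$.

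2. *Shot noise.* Independently in each channel, $\xi_a=\sum_j c_j\,p_a(\cdot-t_j)$. The times $t_j$ are Poisson, and the amplitudes $c_j$ are i.i.d. with finite mean and an everywhere positive density. Mecke's formula [11] shows that the integral of $\mathbb P(\xi+h\in\mathcal N)$ over the intensity measure of $(c,s)$ is the expected number of pulses on the event $\mathcal N$, which is zero.

3. *Sums.* By Fubini's theorem, (N) survives the addition of any independent stationary process with paths in $\Xi$.

In particular, (N) holds for independent Gaussian channels whose spectral densities are each bounded below on some interval. The interval may be far from every transition frequency of $H$.

Call a family of self-adjoint operators *irreducible* if it is reduced by no closed subspace other than $0$ and the whole space.

**Theorem 1.** *Assume (N). The time-average statements below hold for almost every $\xi$, simultaneously for all the initial states concerned.*

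*(a) (Noise of any strength.) If $\dim\mathcal H=n<\infty$ and $H,V_1,\dots,V_m$ are irreducible, then*
$$\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\rho_t\,dt=\lim_{t\to\infty}\mathbb E\rho_t=\frac{\mathbf 1}{n}.$$

*(b) (Weak slow noise.) Let $\mathcal H$ have any dimension. Let $P_s$ be eigenprojections of $H$ with finite ranks $d_s$ and distinct energies $E_s$. Suppose that, for each $s$, the operators $P_sV_aP_s$ are irreducible on $P_s\mathcal H$. Let the populations $\omega_s=\operatorname{tr}P_s\rho$ sum to $1$, and let $\rho^\varepsilon_t$ evolve under $H+\varepsilon V(\varepsilon t)$. Then, in trace norm,*
$$\lim_{\tau\to\infty}\ \lim_{\varepsilon\to0}\ \frac{\varepsilon}{\tau}\int_0^{\tau/\varepsilon}\rho^\varepsilon_t\,dt=\sum_s\omega_s\frac{P_s}{d_s}.\tag{2}$$

*(c) The limits in (a) and (b) are $G$-invariant. Conversely, if $G$ is irreducible on a level and the $P_sV_aP_s$ are not, then for some initial state the averages in (2) do not approach the $G$-invariant states.*

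Part (a) applies to an energy shell, or to a cluster with finitely many orbitals. Part (b) applies to the full electronic Hamiltonian, and (2) is the state that [1] obtains by postulate.

## 3 Analysis

In this section $H$ is any self-adjoint operator. Put $V_a^t=e^{iHt}V_ae^{-iHt}$, and let $\mathfrak s$ be the real span of the nested commutators

$$[\,iV_{a_1}^{t_1},[\,iV_{a_2}^{t_2},\dots,[\,iV_{a_{k-1}}^{t_{k-1}},iV_{a_k}^{t_k}]\dots]],\qquad k\ge2 .$$

Define the closed subspace

$$\mathcal K=\Big\{x:\ \mathfrak s\,x=0,\ \text{ and }\int p_a(t-s)V_a^t x\,dt=0\ \text{ for all }a,s\Big\}.\tag{3}$$

It is invariant under $e^{-iHt}$ and the $V_a$, so it reduces every $U_t(\xi)$. We shall show that the noise erases everything orthogonal to $\mathcal K$.

### 3.1 The effect of pulses

**Lemma 2.** *Let $0\ne p\in L^1(\mathbb R)$ be real, and let $J$ be a half-line.*

*(i) If $f\in L^\infty(\mathbb R)$ vanishes outside $J$ and $\int f(t)p(t-s)\,dt=0$ for all $s$, then $f=0$.*

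*(ii) The translates of $p$, restricted to $J$, span a dense subspace of $L^1(J)$.*

*Proof.* The Fourier transform $\hat p$ has no zero on some compact interval $I$. By Wiener's lemma, every Schwartz function $\varphi$ with $\hat\varphi$ supported in $I$ equals $p*q$ for some $q\in L^1$. Hence $\int f\varphi=0$.

Take $\varphi(t)=\varphi_0(t)e^{i\omega t}$, where $\hat\varphi_0$ is non-zero with small support and $\omega$ runs over an interval. It follows that the Fourier transform of $f\varphi_0\in L^1$ vanishes on an interval. This transform extends holomorphically to a half-plane, continuously up to the boundary. By Schwarz reflection it vanishes identically. Since $\varphi_0$ is real-analytic, $f=0$.

Part (ii) follows from (i) and the Hahn–Banach theorem. ∎

Write $v=\max_a\|V_a\|$, $|h|=\sum_a|h_a|$ and $h\cdot V=\sum_a h_aV_a$. The propagator, given by the Dyson series in the interaction picture, satisfies

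$$U_{t+s}(\xi)=U_t(\theta_s\xi)U_s(\xi),$$

$$U_t(\xi+h)^{-1}U_t(\xi)=1+i\int_0^tU_r(\xi+h)^{-1}\,(h(r)\cdot V)\,U_r(\xi)\,dr.\tag{4}$$

For $h\in L^1(\mathbb R;\mathbb R^m)$, the unitary wave operators

$$M_\pm(\xi,h)=\lim_{t\to\pm\infty}U_t(\xi+h)^{-1}U_t(\xi)$$

therefore exist in norm, and

$$M_\pm(\xi,h+k)=M_\pm(\xi+h,k)\,M_\pm(\xi,h),\tag{5}$$

$$M_\pm(\theta_s\xi,\theta_sh)=U_s(\xi+h)\,M_\pm(\xi,h)\,U_s(\xi)^{-1},\tag{6}$$

$$\|M_\pm(\xi,h)-1\|\le v\int_{\pm t>0}|h(t)|\,dt.\tag{7}$$

Stopping the limit at $t=\pm T$ makes an error of at most $v\int_{|t|>T}|h|$. Together with (4), this shows that $M_\pm$ is norm-continuous on $\Xi\times L^1$.

Let $\mathcal P$ be the real vector space of finite sums of pulses. The vectors which no such sum can scatter form the closed subspace

$$F(\xi)=\{x:\ M_+(\xi,h)x=M_-(\xi,h)x\ \text{ for all }h\in\mathcal P\}.$$

The next statement is deterministic, and is the main step.

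**Proposition 3.** *$F(\xi)$ does not depend on $\xi\in\Xi$, and is contained in $\mathcal K$.*

*Proof. Step 1: independence of $\xi$.* Let $x\in F(\xi)$ and $h\in\mathcal P$, and put
$$x_h=M_+(\xi,h)x=M_-(\xi,h)x .$$
By (5), $M_\pm(\xi+h,k)x_h=M_\pm(\xi,h+k)x$ for every $k\in\mathcal P$. Hence $x_h\in F(\xi+h)$.

Suppose that $\xi'=\xi$ for $t>0$. Lemma 2(ii) provides $h_j\in\mathcal P$ with
$$\int_{-j}^\infty|\xi+h_j-\xi'|\,dt<\frac1j .$$
Then $\xi+h_j\to\xi'$ in $\Xi$. Moreover $\int_0^\infty|h_j|\to0$, so $x_{h_j}\to x$ by (7). The size of $h_j$ before time $-j$ plays no part.

Continuity of $M_\pm$ now gives $x\in F(\xi')$. Interchanging $\xi$ and $\xi'$, we obtain $F(\xi)=F(\xi')$. The same argument with $M_-$ applies if $\xi'=\xi$ for $t<0$.

Given any two histories, splice the past of one to the future of the other. This shows that $F(\xi)$ is a fixed subspace $F$.

*Step 2: invariance.* By (6), $U_s(\xi)F(\xi)=F(\theta_s\xi)$, so every $U_s(\xi)$ preserves $F$. Constant histories show that $e^{-iHs}$ and $e^{-i(H+V_a)s}$ preserve $F$. Differentiating $e^{iHs}e^{-i(H+V_a)s}x$ at $s=0$ shows that $V_a$ does too.

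*Step 3: commutators.* Let $x\in F$. Insert the pulse $c\,p_a(\cdot-s)e_a$ in $M_+x=M_-x$, use (4), divide by $c$, and let $c\to0$. This gives

$$\int p_a(t-s)\,U_t(\xi)^{-1}V_aU_t(\xi)\,x\,dt=0\qquad\text{for all }\xi,a,s.\tag{8}$$

With $\xi=0$, this is the second condition in (3).

Now let $\xi$ vanish for $t<0$, and subtract from (8) the same identity for the zero history. The bounded continuous function $U_t(\xi)^{-1}V_aU_t(\xi)x-V_a^tx$ vanishes for $t<0$. Applying Lemma 2(i) to its scalar products with fixed vectors, we find

$$U_t(\xi)^{-1}V_aU_t(\xi)\,x=V_a^t\,x\qquad\text{for all }t.$$

Choose $\xi=c\,1_{[0,u]}e_b$ with $0<u<t$. The term of first order in $c$ gives $\int_0^u[V_b^r,V_a^t]x\,dr=0$. Hence $[V_b,V_a^t]x=0$ for $t\ge0$.

Since $e^{-iHs}$ preserves $F$ and $a,b$ are arbitrary, every $[V_b^s,V_a^t]$ vanishes on $F$. Since the $V_a^t$ preserve $F$, all the nested commutators vanish there too. ∎

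### 3.2 Ensemble averages

On $\mathcal L=L^2(\Xi,\mathbb P;\mathcal H)$ define the unitary group

$$(T_t\Phi)(\xi)=U_t(\xi)^{-1}\Phi(\theta_t\xi).$$

**Theorem 4.** *Assume (N). If $\Phi\in\mathcal L$ takes values in $\mathcal K^\perp$, then $T_t\Phi\to0$ weakly as $t\to\infty$. In particular,*
$$\mathbb E\langle y,U_tx\rangle\to0\qquad\text{for all }x\in\mathcal K^\perp,\ y\in\mathcal H .$$

*Proof.* We adapt Coudène's form of the Hopf argument [12, 13]. Let $\mathcal L_\pm$ consist of those $\Phi$ for which

$$\Phi(\xi+h)=M_\pm(\xi,h)\,\Phi(\xi)\tag{9}$$

for each channel, almost every pulse $h$ in that channel, and almost every $\xi$. By (N), this condition does not depend on the representative of $\Phi$, and it survives almost-everywhere limits. So $\mathcal L_\pm$ are closed subspaces. By (6) and stationarity, they are invariant under $T_t$.

*Step 1: weak limits.* Give $\Xi$ the metric
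$$d(\xi,\xi')=\sum_{j\ge1}2^{-j}\min\Big(1,\int_{-j}^j|\xi-\xi'|\Big).$$
Bounded Lipschitz functions are dense in $\mathcal L$; let $\Phi$ be one. For $h\in L^1$ we have $d(\theta_t(\xi+h),\theta_t\xi)\to0$ as $|t|\to\infty$. Consequently, for every $\xi$ and $h$,

$$(T_t\Phi)(\xi+h)-M_\pm(\xi,h)(T_t\Phi)(\xi)\to0\qquad(t\to\pm\infty).\tag{10}$$

Let $\Psi$ be a weak limit of $T_{t_j}\Phi$ with $t_j\to\pm\infty$. By the Banach–Saks theorem, the arithmetic means of a subsequence converge to $\Psi$ in norm. A subsequence of these means converges almost everywhere. By (N) it converges both at $\xi$ and at $\xi+h$, for almost every pair $(\xi,h)$. So (10) implies $\Psi\in\mathcal L_\pm$.

Thus the component of $T_t\Phi$ in $\mathcal L_\pm^\perp$ tends weakly to zero as $t\to\pm\infty$. By density this holds for every $\Phi\in\mathcal L$. In particular, if $\Phi\perp\mathcal L_\pm$, then $T_t\Phi\to0$ weakly as $t\to\pm\infty$.

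*Step 2: reversing time.* Let $\Phi\perp\mathcal L_-$. Then
$$\langle\Phi,T_t\Phi\rangle=\overline{\langle\Phi,T_{-t}\Phi\rangle}\to0\qquad(t\to+\infty).$$
So $T_t\Phi$ becomes orthogonal to each $T_s\Phi$. As it lies in their closed span, it tends weakly to zero.

Weak convergence to zero as $t\to+\infty$ therefore holds on the closure of $\mathcal L_+^\perp+\mathcal L_-^\perp$, which is $(\mathcal L_+\cap\mathcal L_-)^\perp$.

*Step 3: the intersection.* Let $\Phi\in\mathcal L_+\cap\mathcal L_-$. By (5), (N) and induction, (9) holds with both signs for a sum $h$ of $k$ pulses in prescribed channels, for almost every $\xi$ and almost every choice of the $2k$ parameters.

By Fubini's theorem, for almost every $\xi$ we then have
$$M_+(\xi,h)\Phi(\xi)=M_-(\xi,h)\Phi(\xi)$$
for almost all parameters. By continuity in $h$, this holds for all $h\in\mathcal P$. Hence $\Phi(\xi)\in F(\xi)\subset\mathcal K$, by Proposition 3.

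Every $\mathcal K^\perp$-valued function is therefore orthogonal to $\mathcal L_+\cap\mathcal L_-$, and Step 2 applies to it.

For the last assertion we may take $y\in\mathcal K^\perp$. Regarding $x$ and $y$ as constant functions, we have $\mathbb E\langle y,U_tx\rangle=\langle T_ty,x\rangle_{\mathcal L}$. ∎

## 4 External perturbations and time averages

An experiment sees one history of the perturbation. The next theorem replaces the ergodic hypothesis. The noise itself need not be ergodic.

**Theorem 5.** *Assume (N). For almost every $\xi$,*
$$\frac1\tau\int_0^\tau\langle y,U_t(\xi)x\rangle\,dt\to0\qquad\text{for all }x\in\mathcal K^\perp,\ y\in\mathcal H .$$

*Proof.* Put $A_\tau=\tau^{-1}\int_0^\tau T_t\,dt$, and fix $y\in\mathcal K^\perp$. By Theorem 4, the constant function $y$ is orthogonal to all invariant vectors of $T$. It can therefore be approximated in $\mathcal L$ by finite sums $\Psi$ of functions $T_u\Phi-\Phi$, with $\Phi$ bounded and Borel.

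For such sums, $A_\tau\Psi\to0$ at every $\xi$. Also
$$\|A_\tau(y-\Psi)(\xi)\|\le\frac1\tau\int_0^\tau\|(y-\Psi)(\theta_t\xi)\|\,dt .$$
Birkhoff's theorem gives
$$\mathbb E\limsup_{\tau\to\infty}\|A_\tau y\|\le\mathbb E\|y-\Psi\|,$$
and the right side is arbitrarily small. So $A_\tau y\to0$ almost surely.

A countable dense set of vectors $y$ gives one exceptional set for all $y\in\mathcal K^\perp$. The average in the theorem is $\langle A_\tau y(\xi),x\rangle$, and the component of $y$ in $\mathcal K$ does not contribute to it. ∎

### 4.1 A finite energy shell

Let $\dim\mathcal H=n<\infty$, and let $\mathfrak g\subset\mathfrak u(n)$ be the Lie algebra generated by $iH$ and the $iV_a$. It is the direct sum of its centre and the semisimple algebra $[\mathfrak g,\mathfrak g]$.

The Lie algebra generated by the $iV_a^t$ is an ideal of $\mathfrak g$ of codimension at most one. It therefore contains $[\mathfrak g,\mathfrak g]$, which equals its own commutator algebra. It follows that

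$$\mathfrak s=[\mathfrak g,\mathfrak g].\tag{11}$$

Let $S$ be the compact connected group with Lie algebra $\mathfrak s$. Splitting $iH$ and the $iV_a$ into central and semisimple parts gives $U_t=Z_tU_t'$. Here $Z_t$ is generated by the central parts, and $U'_t\in S$ by the semisimple parts.

**Theorem 6.** *Assume (N). As $t\to\infty$, the law of $U'_t$ converges to Haar measure on $S$. Almost surely, for every continuous function $f$ on $S$,*
$$\frac1\tau\int_0^\tau f(U'_t)\,dt\to\int_S f(g)\,dg .$$

*Proof.* Let $\pi$ be a non-trivial irreducible unitary representation of $S$. Then $\pi(U'_t)$ is the propagator of a system of the form (1), whose generators generate the Lie algebra $d\pi(\mathfrak s)$. This algebra is semisimple and annihilates no non-zero vector. By (11), that system has $\mathcal K=0$.

Theorems 4 and 5 show that the ensemble and time averages of $\pi(U_t')$ tend to zero. There are countably many $\pi$, and the Peter–Weyl theorem completes the proof. ∎

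When $\mathfrak s=\mathfrak{su}(n)$, the state vector becomes uniformly distributed on the unit sphere, up to an overall phase. Its amplitudes then have equal mean squares and uniformly random relative phases. This is the fundamental postulate, for all moments at once.

### 4.2 Weak slow perturbations

With $u=\varepsilon t$, evolution under $H+\varepsilon V(\varepsilon t)$ becomes evolution under $H/\varepsilon+V(u)$. Call the latter propagator $U^\varepsilon_u$, and let $U^{(s)}_u$ be the propagator of $P_sV(u)P_s$ on $P_s\mathcal H$. We need the usual secular approximation in the following form.

**Lemma 7.** *For every $\xi\in\Xi$ and $x\in P_s\mathcal H$,*
$$U^\varepsilon_ux-e^{-iE_su/\varepsilon}U_u^{(s)}x\to0\qquad(\varepsilon\to0),$$
*uniformly for $0\le u\le\tau$.*

*Proof.* Put $W_u=e^{iHu/\varepsilon}U_u^\varepsilon$ and $y(u)=U_u^{(s)}x$. Then $(W_u^{-1}y(u))'=iW_u^{-1}R'(u)$, where
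$$R(u)=\int_0^u e^{i(H-E_s)r/\varepsilon}(1-P_s)V(r)y(r)\,dr .$$

Let $z\perp P_s\mathcal H$. Its spectral measure $\mu_z$ for $H-E_s$ has no atom at $0$. For $0\le\alpha\le\beta\le\tau$,
$$\Big\|\int_\alpha^\beta e^{i(H-E_s)r/\varepsilon}z\,dr\Big\|^2\le\int\min\Big(\tau^2,\frac{4\varepsilon^2}{\lambda^2}\Big)\,d\mu_z(\lambda)\to0 .$$
Approximating $(1-P_s)V(r)y(r)$ in $L^1$ by step functions gives $\sup_{[0,\tau]}\|R\|\to0$.

An integration by parts now yields
$$\|W_u^{-1}y(u)-x\|\le\Big(1+v\int_0^\tau|\xi|\Big)\sup_{[0,\tau]}\|R\|\to0.\qquad∎$$

### 4.3 Infinitely many levels at fixed noise

In infinite dimensions the weak-noise limit in (2) cannot in general be omitted, because the noise eventually empties every level.

**Theorem 8.** *Assume (N). Let $\dim\mathcal H=\infty$, let $H$ be bounded below, and let $H,V_1,\dots,V_m$ be irreducible. For every state $\rho$ and compact operator $C$, we have $\mathbb E\operatorname{tr}(C\rho_t)\to0$, and almost surely $\tau^{-1}\int_0^\tau\operatorname{tr}(C\rho_t)\,dt\to0$.*

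*Proof.* Apply Theorems 4 and 5 on the Hilbert–Schmidt operators, with generators $[H,\cdot]$ and $[V_a,\cdot]$. Compact operators are norm limits of Hilbert–Schmidt ones. It therefore suffices to show that the commutant $\mathcal F$ of $\mathfrak s$ contains no non-zero Hilbert–Schmidt operator.

Suppose that it does. The von Neumann algebra $\mathcal F$ then has a minimal projection of finite rank $d$. Its central support $z$ is a minimal central projection.

The groups $e^{iHt}$ and $e^{iV_at}$ normalize $\mathcal F$. They map $z$ to projections equal or orthogonal to $z$, so by continuity they fix $z$. Irreducibility gives $z=1$. Hence
$$\mathcal H=\mathcal H_1\otimes\mathbb C^d,\qquad \mathcal F=B(\mathcal H_1)\otimes1 .$$

Each of these groups acts on $1\otimes M_d(\mathbb C)$ by inner automorphisms. It follows that
$$H=H_1\otimes1+1\otimes H_2,\qquad V_a=V_{a,1}\otimes1+1\otimes V_{a,2},$$
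with $H_1$ bounded below and the $V_{a,1}$ bounded.

Since $[V_a^s,V_b^t]$ commutes with $\mathcal F$, the commutator $[V_{a,1}^s,V_{b,1}^t]$ is a scalar. A scalar commutator of bounded operators is zero (Wintner–Wielandt). So the $V_{a,1}^t$ generate an abelian von Neumann algebra, normalized by $e^{iH_1t}$.

The Borchers–Arveson theorem [14, Theorem 3.2.46] states that a unitary group with semibounded generator which normalizes a von Neumann algebra acts on it by inner automorphisms. Here that action must be trivial. Thus $H_1$ and the $V_{a,1}$ all commute. They are also irreducible on $\mathcal H_1$, so $\dim\mathcal H_1=1$. This contradicts $\dim\mathcal H=\infty$. ∎

## 5 Neumann's principle

**Proof of Theorem 1.**

(a) By Schur's lemma, $Z_t$ is a scalar and $S$ acts irreducibly. Hence $\rho_t=U'_t\rho\,U_t'^{-1}$, and $\int_S g\rho g^{-1}dg=\mathbf 1/n$. Apply Theorem 6.

(b) First let $\rho$ occupy finitely many levels. By Lemma 7, up to an error tending to zero uniformly on $[0,\tau]$,
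$$\rho^\varepsilon_{u/\varepsilon}=\sum_{s,s'}e^{-i(E_s-E_{s'})u/\varepsilon}\,U^{(s)}_uP_s\rho P_{s'}\big(U^{(s')}_u\big)^{-1}.$$
The Riemann–Lebesgue lemma removes the terms with $s\ne s'$ from the time average. The inner limit in (2) is therefore

$$\sum_s\frac1\tau\int_0^\tau U^{(s)}_uP_s\rho P_s\big(U^{(s)}_u\big)^{-1}du.\tag{12}$$

Apply part (a) on each level, with Hamiltonian zero and couplings $P_sV_aP_s$. Almost surely, the $s$-th term of (12) tends to $\omega_sP_s/d_s$.

There are only countably many levels, so one exceptional set serves for all of them. A general $\rho$ is a trace-norm limit of its truncations to finitely many levels. The truncation error is uniform in $\varepsilon$ and $\tau$, which proves (12) and (2) in general.

(c) The identity and the $P_s$ commute with $G$. For the converse, start in a proper subspace of $P_s\mathcal H$ that is invariant under all the $P_sV_aP_s$. The derivation of (12) did not use irreducibility, and (12) stays supported in that subspace for every $\tau$. By Schur's lemma, the block on $P_s\mathcal H$ of a $G$-invariant state is a multiple of $P_s$. So (12) stays a fixed positive distance from all such states. ∎

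Thus every bounded observable has a $G$-invariant time average, in the limits stated in Theorem 1. The electron density depends continuously on the state, from trace norm to $L^1$. So (2) gives, for the density seen by X-rays,

$$\overline{n}(r)=\sum_s\frac{\omega_s}{d_s}\sum_{i=1}^{d_s}n_{si}(r),$$

where the $n_{si}$ are the densities of an orthonormal basis of level $s$. This is equation (4) of [1]. If $H$ and the $V_a$ are independent of spin, the theorem is applied in a sector of fixed total spin and spin projection.

Reducible systems can also be treated at fixed noise.

**Corollary 9.** *Assume (N) and $\dim\mathcal H<\infty$.*

*(i) If every operator commuting with $\mathfrak s$ commutes with $G$, then almost surely every limit point of the time-averaged state is $G$-invariant.*

*(ii) Suppose that $\int p_a\neq0$ for every $a$, as can be arranged for a Gaussian band around zero frequency. Let $\mathcal A$ be the commutant of $\{H,V_1,\dots,V_m\}$. Almost surely, the time-averaged state tends to the Hilbert–Schmidt projection of $\rho$ on $\mathcal A$. Hence Neumann's principle holds for every initial state if and only if $\mathcal A$ commutes with $G$.*

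*Proof.* Apply Theorem 5 on the space of operators, with generators $[H,\cdot]$ and $[V_a,\cdot]$. Only the component of $\rho_t$ in $\mathcal K$ survives averaging, and this component commutes with $\mathfrak s$. This proves (i).

For (ii), note that $i(V_a^t-V_a)\in\mathfrak s$ by (11). The second condition in (3) then shows that $\mathcal K$ consists of the operators commuting with $\mathfrak s$ and with every $V_a$. Such operators evolve under $H$ alone, and their time average is their projection on $\mathcal A$.

Finally, every state in $\mathcal A$ is stationary, and such states span $\mathcal A$. This gives the converse. ∎

## 6 Discussion

Three examples show why hypotheses are needed. In each, $H=0$ on a doublet where $G$ acts irreducibly, so that the only symmetric state is $\mathbf 1/2$. The $\sigma_j$ are the Pauli matrices.

**Randomness and stationarity are not enough.** Let $\gamma$ consist of three independent copies of a smooth centred stationary Gaussian process with compactly supported covariance. Put
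$$\eta=\frac{\gamma}{10\sqrt{1+|\gamma|^2}},\qquad g(t)=e^{-i\eta(t)\cdot\sigma},\qquad V(t)=ig'(t)g(t)^{-1}.$$
This perturbation is stationary and isotropic, and has a finite range of dependence. Its three couplings are irreducible. Yet $U_t=g(t)g(0)^{-1}$ satisfies $\|U_t-1\|\le1/5$. A pure initial state keeps a population of at least $16/25$ for ever. The mechanism proposed in [1] therefore needs an additional hypothesis, such as (N).

**The band cannot be shrunk to a line.** Take $V(t)=\xi_1\sigma_1+\xi_2\sigma_2$ with $\xi_1+i\xi_2=ze^{i\omega t}$, where $z$ is a circular complex Gaussian variable and $\omega\ne0$. This noise is stationary and Gaussian. In the rotating frame the Hamiltonian is the constant $V(0)-\omega\sigma_3/2$. Starting from $\sigma_3=1$, the time average of $\langle\sigma_3\rangle$ is $\omega^2/(\omega^2+4|z|^2)>0$. By Theorem 1(a), adding any independent Gaussian band to each channel reduces this average to zero.

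**The commutators in (3) are needed.** Take $V(t)=\xi(t)\sigma_3$, with a flat Gaussian band away from zero frequency. Then $\xi=\eta'$ for a stationary Gaussian process $\eta$. Starting from $\sigma_1=1$, we get $\mathbb E\langle\sigma_1\rangle\to e^{-4\mathbb E\eta^2}>0$, although $\sigma_1$ does not commute with the coupling. So Corollary 9(ii) fails without its condition on $\int p_a$.

We now compare with earlier work. For white noise the averaged state obeys a Lindblad equation [3], and commutant criteria for its stationary states are classical [4]. Yoshida and Hamazaki [5] recently extended them to time-dependent generators. Pillet [6] proved a RAGE-type theorem for Markovian potentials, which is the closest predecessor of Theorem 8.

Beyond the Markov case, Hairer [7] treated fractional Brownian forcing. Kuksin and Shirikyan [8], and Gao and Kuksin [9], obtain exponential mixing for dissipative nonlinear systems under general bounded noise. They require the conditional law of the noise, given its past, to be regular and to depend only weakly on the remote past.

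Band-limited Gaussian noise has real-analytic paths, so this conditional law is a point mass. The present results cover such noise, and they require no dissipation. In return they are confined to unitary dynamics and give no rate.

The proof of Theorem 4 is due in outline to Hopf and Coudène [12, 13]. The operators $M_\pm$ play the part of Brin's holonomies for group extensions [15]. Comparing what the past determines with what the future determines recalls Kotani's theory [16]. The new ingredient is Proposition 3, which shows that pulses of any single shape scatter every vector outside $\mathcal K$, on every background.

Some limits should be stated. The surroundings are modelled as classical noise, so we derive equal probabilities within a shell or level, but not Boltzmann weights between levels. The averaging time is not uniform in the size of the body, and nothing here excludes spontaneous symmetry breaking in an infinite crystal. We also leave undecided the case of Gaussian noise whose spectrum is continuous but bounded below on no interval.
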